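\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{openq}{Open question}
\newtheorem*{innerrestate}{\restatename}
\newcommand{\restatename}{}
\newenvironment{restate}[1]{\renewcommand{\restatename}{#1}\begin{innerrestate}}{\end{innerrestate}}

\newcommand{\FO}{\textsf{\upshape FO}}
\newcommand{\FOMOD}{\textsf{\upshape FO+MOD}}
\newcommand{\DynFO}{\textsf{\upshape DynFO}}
\newcommand{\DynProp}{\textsf{\upshape DynProp}}
\newcommand{\BIT}{\textup{BIT}}
\newcommand{\PE}{\textup{\textsc{ParityExists}}}
\newcommand{\C}{\mathcal C}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tps}{\operatorname{tp}^{*}}

\newcommand{\stPolylog}{For every $c\ge 1$, the query $\PE_{\deg\le\log^c n}$ is in binary \DynFO{} with a built-in linear order and \BIT.}
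\newcommand{\stVC}{For every $k\ge1$, the query \PE{} is in $(k+1)$-ary \DynFO{} on the graphs of VC-dimension at most $k$. The program is definable and needs no built-in relations.}
\newcommand{\stMeta}{Let $\C$ be a monadically dependent class of undirected graphs. Every \FOMOD{} query has a definable program on $\C$, and every domain-independent \FOMOD{} query is in \DynFO{} on $\C$.}
\newcommand{\stDef}{For every $k\ge 1$, the query $\PE^{k}$ has a definable program of arity $k$, but none of arity $k-1$. The query \PE{} has no definable program of any arity.}
\newcommand{\stDich}{Let $\C$ be a class of undirected graphs.
\begin{enumerate}
\item[(a)] If $\C$ is closed under induced subgraphs, then \PE{} has a definable program on $\C$ if and only if $\C$ has bounded VC-dimension.
\item[(b)] If $\C$ is closed under subgraphs, then all \FOMOD{} queries have definable programs on $\C$ if and only if $\C$ is nowhere dense.
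\end{enumerate}}
\newcommand{\stSize}{Let $2\le d(n)\le n$. A program with first-order update rules that maintains \PE{} on the graphs of in-degree at most $d(n)$ needs $n\,d(n)/(\log n)^{O(1)}$ auxiliary bits, even with arbitrary built-in relations and arbitrary initialisation.}
\newcommand{\stArity}{For every $k\ge2$ there is a Boolean query on a single $k$-ary relation that is in $k$-ary \DynFO, but not in $(k-1)$-ary \DynFO, even with arbitrary built-in relations and arbitrary initialisation.}

\title{Dynamic Complexity of Parity Queries\\ Beyond Logarithmic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The query \PE{} asks whether an odd number of nodes of a graph have a red in-neighbour. Vortmeier and Zeume maintained it with first-order update rules for nodes of in-degree at most $\log n$, and obtained from its bounded-degree variants an arity hierarchy for quantifier-free rules. We raise the degree bound to every power of $\log n$, and we maintain the unrestricted query on every class of bounded VC-dimension. On monadically dependent classes, which include all nowhere dense classes, we maintain all queries of first-order logic with modulo quantifiers.

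We also prove lower bounds for full first-order rules. If the auxiliary relations have to be definable with modulo quantifiers, then \PE{} cannot be maintained at all, and Boolean graph queries form a strict arity hierarchy. With unrestricted auxiliary relations, \PE{} needs almost quadratically many auxiliary bits, and inputs of arity $k$ separate arity $k$ from arity $k-1$. Whether \PE{} is in \DynFO{} on all graphs remains open.
\end{abstract}

\section{Introduction}

A query is in the class \DynFO{} of Patnaik and Immerman \cite{PI97} if first-order formulas can update its result, along with some auxiliary relations, whenever one tuple of the input changes. The parity of a set is the standard example of a query that is not first-order definable but lies in \DynFO. It is not known whether this extends to the logic \FOMOD, first-order logic with modulo counting quantifiers. Vortmeier and Zeume \cite{VZ21} singled out the following query as the first obstacle.

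\begin{quote}
\PE: In a graph in which some nodes are red, is the number of nodes with a red in-neighbour odd?
\end{quote}

They studied the variants $\PE_{\deg\le d}$, which count only nodes of in-degree at most $d$. For quantifier-free update rules, that is, for the class \DynProp, they proved that $\PE_{\deg\le k}$ needs auxiliary relations of arity exactly $k$ if $k\ge3$. For first-order rules, they maintained $\PE_{\deg\le\log n}$ with binary auxiliary relations, using a linear order and \BIT. They asked whether \PE, and then all domain-independent queries with parity quantifiers, are in \DynFO, and whether \DynFO{} has an arity hierarchy for Boolean graph queries. The first question is still listed as open in \cite{DKT26}, and a negative answer has been conjectured \cite{DKM24}.

We extend both the upper and the lower bounds. Our first result improves the degree bound of \cite[Theorem~1.4]{VZ21} and uses the same resources.

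\begin{thm}\label{thm:polylog}\stPolylog\end{thm}

A bound on the degree is not necessary for maintaining \PE. Graphs of in-degree at most $k$ have VC-dimension at most $k$, and this weaker property is already enough. Call a dynamic program \emph{definable} if it has first-order update rules without built-in relations, and its auxiliary relations are at all times those defined by fixed \FOMOD{} formulas in the current input.

\begin{thm}\label{thm:vc}\stVC\end{thm}

Our main upper bound covers the whole logic. A class of graphs is \emph{monadically dependent} if no fixed first-order formula interprets all graphs in colourings of its members. Examples are planar graphs, all other nowhere dense classes, and classes of bounded clique-width or twin-width; see \cite{BBE25}.

\begin{thm}\label{thm:meta}\stMeta\end{thm}

The closest earlier results that we know are the \DynFO{} programs for monadic second-order queries on graphs of bounded treewidth \cite{DMS19}, and the sequential dynamic algorithms for \FOMOD{} on structures of bounded degree \cite{BKS17}. Static first-order model checking on monadically dependent classes is treated in \cite{DMT26}. Our proof rests on the flip-separability theorem of Bonnet et al.\ \cite{BBE25}.

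We turn to lower bounds. Those of \cite{VZ21} concern quantifier-free rules, whereas ours allow arbitrary first-order rules. For definable programs, both \PE{} and the arity hierarchy can be settled. Let $\PE^k$ ask whether at most $k$ nodes are red and the number of nodes with a red in-neighbour is odd.

\begin{thm}\label{thm:def}\stDef\end{thm}

This result is incomparable with the \DynProp{} hierarchy of \cite{VZ21}, which permits arbitrary initialisation. Its proof shows that Theorems~\ref{thm:vc} and~\ref{thm:meta} are best possible in the following sense.

\begin{cor}\label{cor:dich}\stDich\end{cor}

The last two results put no condition on the content of the auxiliary relations.

\begin{thm}\label{thm:size}\stSize\end{thm}

In particular, \PE{} needs $n^2/(\log n)^{O(1)}$ auxiliary bits, and $\PE_{\deg\le d(n)}$ is not in unary \DynFO{} unless $d(n)$ is polylogarithmically bounded.

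Dong and Su \cite{DS98} separated auxiliary arity $k$ from arity $k-1$ in \DynFO{} with an input relation of arity $6k+1$. Dong and Zhang \cite{DZ00} lowered this to $3k+1$. As recalled in \cite{VZ21}, Dong and Su asked whether arity $3k$, $k$ or even $2$ suffices. We show that $k$ does.

\begin{thm}\label{thm:arity}\stArity\end{thm}

We do not decide whether \PE{} is in \DynFO{} on all graphs, nor whether \DynFO{} has an arity hierarchy on graphs, when the auxiliary relations are unrestricted.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the setting. Theorems~\ref{thm:polylog} and~\ref{thm:vc} are proved in Section~\ref{sec:pe}, and Theorem~\ref{thm:meta} in Section~\ref{sec:meta}. The lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$ and $\log n$ for $\lfloor\log_2 n\rfloor$. A \emph{coloured graph} $(V,E,R)$ is a directed graph with a set $R$ of red nodes. We let $n=|V|$ and write $N(w)$ for the set of in-neighbours of $w$. The node $w$ is \emph{covered} if $N(w)\cap R\neq\emptyset$. A graph is undirected if $E$ is symmetric and irreflexive; its edges are then inserted and deleted in both directions at once. The \emph{VC-dimension} of a graph is the largest size of a set $S$ such that each subset of $S$ has the form $N(w)\cap S$. The \emph{$r$-subdivision} of a graph replaces each edge by a path with $r$ inner nodes. A class is \emph{nowhere dense} if, for each $r\ge1$, the $r$-subdivision of some complete graph is not a subgraph of any member.

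The logic \FOMOD{} extends \FO{} by quantifiers stating that the number of witnesses is congruent to $i$ modulo $m$, for constants $i$ and $m$. A query is \emph{domain independent} if adding isolated, uncoloured nodes does not change its result.

We use the dynamic setting of \cite{PI97,VZ21}. The domain is fixed, and a \emph{change} inserts or deletes one input tuple. For each kind of change and each auxiliary relation, a dynamic program has a first-order formula that defines the new relation from the old input, the old auxiliary relations and the changed tuple. One auxiliary relation holds the query result. The \emph{arity} of a program is the largest arity of its auxiliary relations. For membership in \DynFO, all relations other than built-in ones are initially empty. A query is in \DynFO{} \emph{on a class $\C$} if some program is correct for all change sequences during which the graph stays in $\C$. Colours are never restricted. We ignore changes that leave the input as it is.

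A \emph{definable program} for a query on $\C$ consists of a program without built-in relations and of one \FOMOD{} formula over the input schema for each auxiliary relation. The formula for the result relation has to define the query on $\C$. Whenever a change turns $G$ into $G'$, both in $\C$, the update rules have to turn the relations defined in $G$ into those defined in $G'$. Such a program is history independent and can be started on any graph in $\C$. Logical initialisation and history independence on unordered structures were studied by Gr\"adel and Siebertz \cite{GS12}.

With a built-in linear order we identify $V$ with $\{0,\dots,n-1\}$. If \BIT{} is available as well, then first-order formulas can do arithmetic \cite{Imm99}. For each fixed $c$ they can also test whether a definable set has at most $\log^c n$ elements, and if so, define its size \cite{DLM07}.

\section{ParityExists and first-order updates}\label{sec:pe}

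Both programs of this section store parities of numbers of nodes that have all members of a set $S$ as in-neighbours. As observed in \cite{VZ21}, updating the number for $S$ after a node $v$ changes its colour requires the number for $S\cup\{v\}$. The task is to stop the sets from growing. Below, a \emph{definable} set is one given by a first-order formula with parameters.

\subsection{Polylogarithmic in-degree}

\begin{restate}{Theorem~\ref{thm:polylog}}\stPolylog\end{restate}

The program of \cite{VZ21} stores a bit for every subset of every in-neighbourhood, which is too much beyond degree $O(\log n)$. We keep its counts and its recurrence, but arrange the counted nodes in a tree of polylogarithmic fan-out. Each step down the tree allows one more element in $S$. The tree is shallow, so only small sets occur. The idea of spreading a computation of small depth over several changes is related to the technique of \cite{DMS19}.

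\begin{proof}
Let $d=\log^c n$, and call $w$ \emph{active} if $1\le|N(w)|\le d$. For $I,S\subseteq V$ let
\[
 f(I,S)=\bigl|\{w\in I \mid w\text{ is active and } N(w)\cap R\subseteq S\subseteq N(w)\}\bigr| .
\]
The query asks for the parity of the number of active nodes minus $f(V,\emptyset)$. The parity of the number of active nodes is easy to maintain, since a change affects the activity of at most one node.

Let $\lambda$ be least with $2^\lambda>d$, let $b=4^\lambda\le4d^2$, and let $h$ be least with $b^h\ge n$. For $0\le j\le h$, the \emph{blocks of level $j$} are the non-empty sets $V\cap[ib^j,(i+1)b^j)$. Blocks of level $0$ are singletons, $V$ is the only block of level $h$, and a block of level $j\ge1$ is the disjoint union of at most $b$ blocks of level $j-1$. Let $I_j(w)$ be the block of level $j$ that contains $w$.

A \emph{code} $\gamma$ is a sequence of $h$ digits from $\{0,\dots,2^\lambda-1\}$. For active $w$, let $S(w,\gamma)$ consist of the $i$-th in-neighbour of $w$ for each digit $i$ of $\gamma$ with $1\le i\le|N(w)|$. Every subset of $N(w)$ of size at most $h$ has this form. There are $2^{\lambda h}=b^{h/2}\le\sqrt{bn}$ codes. For large $n$, a pair $(j,\gamma)$ is therefore represented by the single node $j2^{\lambda h}+\gamma$. The finitely many other values of $n$ are handled by a first-order formula for the query. All notions introduced so far, except $f$, are first-order definable with order and \BIT.

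The program maintains the binary relation
\[
 P=\{(w,(j,\gamma)) \mid w\text{ is active},\ |S(w,\gamma)|\le h-j,\ f(I_j(w),S(w,\gamma))\text{ is odd}\},
\]
which is empty for the empty graph.

\paragraph{Looking up a count.}
We claim that the parity of $f(I,S)$ is first-order definable from $P$ whenever $I$ is a block of level $j$ and $S$ is a definable set with $|S|\le h-j+1$.

Suppose first that $|S|\le h-j$. If no active $w\in I$ satisfies $S\subseteq N(w)$, then $f(I,S)=0$. Otherwise $S=S(w,\gamma)$ for such a $w$ and some $\gamma$. A formula can quantify over $w$ and $\gamma$ and read the parity from $P$.

Now suppose that $|S|=h-j+1$. If $j=0$, then $I$ is a single node, which is inspected directly. If $j\ge1$, then $f(I,S)$ is the sum of $f(I',S)$ over the at most $4d^2$ blocks $I'\subseteq I$ of level $j-1$. The first case applies to each $I'$, and the parity of polylogarithmically many definable bits is definable.

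\paragraph{Updates.}
Let $f'$ denote the counts after a change. We need the parity of $f'(I,S)$ for blocks $I$ of level $j$ and definable sets $S$ with $|S|\le h-j$. If a node $v$ changes its colour, then
\[
 f'(I,S)=\begin{cases}
 f(I,S)&\text{if } v\in S,\\
 f(I,S)-f(I,S\cup\{v\})&\text{if $v\notin S$ becomes red},\\
 f(I,S)+f(I,S\cup\{v\})&\text{if $v\notin S$ ceases to be red}.
 \end{cases}
\]
Indeed, for $v\notin S$, the nodes that leave or enter the count are those counted by $f(I,S\cup\{v\})$. If an edge $(v,w)$ changes, then $f'(I,S)$ and $f(I,S)$ differ only in the contribution of $w$, which is definable before and after the change. By the claim, all required old parities are available. This gives the new relation $P$ and, for $j=h$ and $S=\emptyset$, the new query result.
\end{proof}

\subsection{Bounded VC-dimension}

\begin{restate}{Theorem~\ref{thm:vc}}\stVC\end{restate}

Here the count for a set of size $k+1$ is a signed sum of counts for its proper subsets. The underlying identity is the one from the polynomial proof of the Sauer--Shelah lemma \cite{Smo97}.

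\begin{proof}
For $X\subseteq R$ and $S\subseteq V$ let
\[
 e(X,S)=\bigl|\{w \mid N(w)\neq\emptyset,\ N(w)\cap R=X,\ S\subseteq N(w)\}\bigr| .
\]
Besides the query result, the program stores the parity of $e(N(u)\cap R,S)$ for all nodes $u$ and all $S$ with $|S|\le k$. This takes a unary relation for $S=\emptyset$ and a $(k+1)$-ary relation for the other sets. Both are definable in \FOMOD{} and empty for the empty graph.

\paragraph{Looking up a count.}
The parity of $e(X,S)$ is first-order definable for every definable $X\subseteq R$ and every $S$ with $|S|\le k+1$. If no node $u$ satisfies $N(u)\cap R=X$, then the count is $0$. Otherwise, and if $|S|\le k$, it is stored at any such $u$. If $|S|=k+1$, then some $T\subseteq S$ is not of the form $N(w)\cap S$, and a formula can identify the first such $T$. Count the nodes $w$ with $N(w)\neq\emptyset$, $N(w)\cap R=X$ and $N(w)\cap S=T$ by inclusion and exclusion. There are none, so
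\[
 0=\sum_{T\subseteq Y\subseteq S}(-1)^{|Y\setminus T|}\,e(X,Y).
\]
This expresses $e(X,S)$ by counts for sets of size at most $k$.

\paragraph{Updates.}
Let $X$ be the set of red in-neighbours of $u$ after the change, let $|S|\le k$, and let $e'$ denote the new counts. If $v$ becomes red, then
\[
 e'(X,S)=\begin{cases}
 e(X\setminus\{v\},S\cup\{v\})&\text{if }v\in X,\\
 e(X,S)-e(X,S\cup\{v\})&\text{if }v\notin X,
 \end{cases}
\]
and the number of covered nodes grows by $e(\emptyset,\{v\})$. If $v$ ceases to be red, then $e'(X,S)=e(X,S)+e(X\cup\{v\},S)$, and the number of covered nodes drops by $e(\{v\},\emptyset)$. A change of an edge alters $N(w)$ for one node $w$, or for two nodes if the graph is undirected. We then look up $e(X,S)$ and correct it, and the query result, for these nodes.
\end{proof}

\section{Modulo quantifiers on monadically dependent classes}\label{sec:meta}

\begin{restate}{Theorem~\ref{thm:meta}}\stMeta\end{restate}

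The program stores the logical type of every tuple of a fixed length $K$. The type of a tuple after a change is determined by the old type of that tuple together with the changed edge. It therefore suffices to define the types of $(K+2)$-tuples from those of $K$-tuples. To do so, we modify the graph such that each node is close to at most half of the entries of the given tuple. We then show that, once boundedly many entries have been added, the distant entries can be ignored.

The quantifier rank must not grow in this step, so Gaifman's theorem does not apply. Rank-preserving locality theorems are known \cite{GKS17,GS26,DT26}, also with modulo quantifiers \cite{BGLS26}. They work with rank measures adapted to the distances in one fixed graph, while our modified graph depends on the tuple. We prove a version for ordinary quantifier rank, at the price of the added entries. The graphs in this section may carry any fixed number of colours.

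\subsection{Types and flips}

Fix $q\ge1$ and $m\ge2$ such that the query has quantifier rank at most $q$ and all its moduli divide $m$. For a number $x$, let $\langle x\rangle$ record whether $x=0$ and the residue of $x$ modulo $m$. Note that $\langle x\rangle$ and $\langle y\rangle$ determine $\langle x+y\rangle$.

The \emph{$0$-type} $\tp_0(\bar a)$ of a tuple is its atomic type. The \emph{$(j+1)$-type} $\tp_{j+1}(\bar a)$ consists of $\tp_0(\bar a)$ and, for each $j$-type $\tau$, of the value $\langle|\{z\mid\tp_j(\bar az)=\tau\}|\rangle$. For each length there are finitely many $j$-types. By induction, two tuples have the same $j$-type if and only if they satisfy the same \FOMOD{} formulas of rank at most $j$ with moduli dividing $m$, and each $j$-type is defined by such a formula. In particular, $\tp_j(\bar a)$ determines the $i$-type of every tuple of entries of $\bar a$, for $i\le j$.

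Let $\bar c$ be a tuple of nodes of an undirected graph $G$. Partition the nodes according to the entries of $\bar c$ to which they are equal or adjacent. A \emph{$\bar c$-flip} of $G$ is obtained by choosing some pairs of parts, possibly equal, and complementing the adjacency of distinct nodes between the parts of each chosen pair. Its edge relation is defined in $G$ by one of boundedly many quantifier-free formulas with parameters $\bar c$. The only property of $\C$ that we use is the following.

\begin{lem}[\cite{BBE25}]\label{lem:sep}
Let $\C$ be monadically dependent and $r\in\mathbb N$. There is $s\ge1$ such that, for each $G\in\C$ and each set $P$ of at least two nodes, there are a tuple $\bar c$ of length $s$ and a $\bar c$-flip of $G$ in which every ball of radius $r$ contains at most $|P|/2$ nodes of $P$.
\end{lem}

This combines two statements from the introduction of \cite{BBE25}. By flip-separability, applied with $\varepsilon=1/2$ and with the indicator function of $P$ as weight, boundedly many flips along arbitrary sets give a graph $G'$ whose balls of radius $5r$ are as required. Monadically dependent classes have bounded VC-dimension. By a lemma due to \cite{BDG22,Tor23}, there is then a $\bar c$-flip, with $\bar c$ of bounded length, in which the ball of radius $r$ around each node lies in its ball of radius $5r$ in $G'$.

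\subsection{Two locality lemmas}

Fix $G$, a tuple $\bar c$ of length $s$, and a $\bar c$-flip $H$. In this subsection, types are taken in $G$ and \emph{distances are taken in $H$}. The distance of two tuples is the least distance of their entries. We write $\tps_j(\bar a)$ for $\tp_j(\bar c\bar a)$, and $B_j(\bar a)$ for the set of nodes at distance at most $2^j$ from $\bar a$. We use two simple facts.
\begin{enumerate}
\item[(F1)] The type $\tps_j(az)$ determines whether $z\in B_j(a)$, since distance at most $2^j$ is expressible with rank $j$.
\item[(F2)] If $a$ and $b$ have distance greater than $1$, then $\tps_0(a)$ and $\tps_0(b)$ determine $\tps_0(ab)$.
\end{enumerate}

For $j<q$, let $Z_{j,\tau}=\{z\mid\tps_j(z)=\tau\}$. A tuple $\bar p$ is \emph{saturated} if, for all $j<q$, all $\tau$ and all tuples $\bar y$ of length at most $q$,
\[
 Z_{j,\tau}\subseteq B_j(\bar p\bar y)\quad\text{implies}\quad Z_{j,\tau}\subseteq B_j(\bar p).
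\]
If a pair $(j,\tau)$ violates this condition, we can append $\bar y$ to $\bar p$, and this pair never violates it again. Hence every tuple can be extended to a saturated one by $t$ entries, where $t$ is $q$ times the number of pairs $(j,\tau)$. The number $t$ depends on $q$, $m$, $s$ and the number of colours, but not on the length of the tuple.

Both lemmas are proved by the following labelling argument. Let $\bar p$ be saturated, let $j<q$, and let $\bar y,\bar y'$ be tuples of the same length, at most $q$, with $\tps_0(\bar p\bar y)=\tps_0(\bar p\bar y')$. We give each node a \emph{left label} and a \emph{right label}. A node $z\notin B_j(\bar p\bar y)$ gets the \emph{outer} left label $(\infty,\tps_j(z))$, and a node $z\notin B_j(\bar p\bar y')$ gets the same as its outer right label. All other labels are \emph{inner} labels. They will be chosen such that they determine $\tps_j(z)$. Suppose that
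\begin{enumerate}
\item[(L1)] if the left label of $z$ is the right label of $z'$, then $\tps_j(\bar p\bar yz)=\tps_j(\bar p\bar y'z')$, and
\item[(L2)] for each inner label, its numbers of left and of right occurrences have the same value $\langle\cdot\rangle$.
\end{enumerate}
Then (L2) also holds for an outer label $(\infty,\tau)$. The residues agree, since on both sides the number of occurrences is $|Z_{j,\tau}|$ minus the number of nodes in $Z_{j,\tau}$ with an inner label. By saturation, on both sides the label occurs if and only if $Z_{j,\tau}\not\subseteq B_j(\bar p)$. Summing over all labels gives $\tps_{j+1}(\bar p\bar y)=\tps_{j+1}(\bar p\bar y')$.

\begin{lem}\label{lem:free}
Let $\bar p$ be saturated and $j\le q$. Let $\bar a_0,\dots,\bar a_h$ and $\bar a'_0,\dots,\bar a'_h$ be tuples with $|\bar a_i|=|\bar a'_i|$ and $\sum_i|\bar a_i|\le q-j$. Put $\bar u_0=\bar p\bar a_0$ and $\bar u_i=\bar a_i$ for $i\ge1$, and define $\bar u'_i$ likewise. Suppose that the $\bar u_i$ have pairwise distance greater than $2^j$, that the same holds for the $\bar u_i'$, and that $\tps_j(\bar u_i)=\tps_j(\bar u'_i)$ for all $i$. Then $\tps_j(\bar u_0\cdots\bar u_h)=\tps_j(\bar u'_0\cdots\bar u'_h)$.
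\end{lem}

\begin{proof}
We use induction on $j$. The case $j=0$ follows from (F2). Assume the hypotheses for $j+1$. The sets $B_j(\bar u_i)$ are pairwise disjoint, and so are the sets $B_j(\bar u'_i)$. Give $z\in B_j(\bar u_i)$ the left label $(i,\tps_j(\bar u_iz))$, and give $z\in B_j(\bar u'_i)$ the right label $(i,\tps_j(\bar u'_iz))$.

Condition (L2) follows from $\tps_{j+1}(\bar u_i)=\tps_{j+1}(\bar u'_i)$ and (F1). For (L1), note that a node of $B_j(\bar u_i)$ has distance greater than $2^j$ from all other tuples $\bar u_l$, and likewise on the right. For an inner label we can thus append $z$ to $\bar u_i$ and $z'$ to $\bar u'_i$ and apply the induction hypothesis. For an outer label we apply it with $z$ and $z'$ as additional tuples $\bar a_{h+1}$ and $\bar a'_{h+1}$.
\end{proof}

\begin{lem}\label{lem:drop}
Let $\bar p$ be saturated and $j\le q$, and split $\bar p$ into two subtuples $\bar p_0$ and $\bar p_1$. Let $\bar u,\bar u',\bar v$ be tuples with $|\bar u|=|\bar u'|$ and $|\bar u|+|\bar v|\le q-j$. Suppose that $\tps_j(\bar p_0\bar u)=\tps_j(\bar p_0\bar u')$ and that $\bar u\bar u'$ has distance greater than $4^j$ from $\bar p_1\bar v$. Then $\tps_j(\bar p\bar u\bar v)=\tps_j(\bar p\bar u'\bar v)$.
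\end{lem}

\begin{proof}
We use induction on $j$, and again the case $j=0$ follows from (F2). Assume the hypotheses for $j+1$. Let $\bar o$ consist of the entries of $\bar p_0$ at distance at most $4^j+2^j$ from $\bar u\bar u'$, and put
\[
 X=B_j(\bar o\bar u),\qquad X'=B_j(\bar o\bar u'),\qquad Y=B_j(\bar p\bar v)\setminus B_j(\bar o).
\]
Each entry of $\bar p\bar v$ outside $\bar o$ has distance greater than $4^j+2^j$ from $\bar u\bar u'$. Therefore
\begin{equation}\label{eq:Y}
 \text{the nodes of $Y$ have distance greater than $4^j$ from $\bar u\bar u'$.}
\end{equation}
So $B_j(\bar p\bar u\bar v)$ is the disjoint union of $X$ and $Y$, and $B_j(\bar p\bar u'\bar v)$ is the disjoint union of $X'$ and $Y$. The nodes of $X\cup X'$ are within distance $4^j+2\cdot2^j\le3\cdot4^j$ of $\bar u\bar u'$. Therefore
\begin{equation}\label{eq:X}
 \text{the nodes of $X\cup X'$ have distance greater than $4^j$ from $\bar p_1\bar v$.}
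\end{equation}

Give $z\in X$ the left label $\tps_j(\bar p_0\bar uz)$, and give $z\in X'$ the right label $\tps_j(\bar p_0\bar u'z)$. A node of $Y$ is its own left and right label. Condition (L2) is trivial for the labels in $Y$. For the others it follows from $\tps_{j+1}(\bar p_0\bar u)=\tps_{j+1}(\bar p_0\bar u')$, because by (F1) these labels determine membership in $X$ and in $X'$ in the same way.

It remains to check (L1). For $z\in X$ and $z'\in X'$, apply the induction hypothesis to $\bar uz$, $\bar u'z'$ and $\bar v$, using \eqref{eq:X}. For $z=z'\in Y$, apply it to $\bar u$, $\bar u'$ and $\bar vz$, using \eqref{eq:Y}. For an outer label, the induction hypothesis gives $\tps_j(\bar p\bar u\bar v)=\tps_j(\bar p\bar u'\bar v)$. Now apply Lemma~\ref{lem:free} with $\bar a_0=\bar u\bar v$, $\bar a'_0=\bar u'\bar v$, $\bar a_1=z$ and $\bar a'_1=z'$.
\end{proof}

\subsection{Maintaining the types}

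Let $r=2\cdot4^q$. Take $s$ from Lemma~\ref{lem:sep} and $t$ as above, and let $K=2(s+t)$. The \emph{type table} of a graph has one $K$-ary relation for each $q$-type of $K$-tuples, containing the tuples of that type.

\begin{lem}\label{lem:table}
For all $j\le q$ and all $L$, each $j$-type of $L$-tuples is defined by a first-order formula on the coloured graphs from $\C$ expanded by their type tables.
\end{lem}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $L$. Atomic types are definable. Consider $(j+1)$-types with $j<q$. For $L\le K$ they can be read from the table. Let $\bar x$ be a tuple of length $L>K$. We may assume that its entries are distinct, as otherwise its type is determined by that of a shorter tuple.

The formula chooses a tuple $\bar c$ of length $s$, a $\bar c$-flip $H$, and an extension $\bar p=p_1,\dots,p_{L+t}$ of $\bar x$. It checks that every ball of radius $r$ in $H$ contains at most $L/2$ entries of $\bar x$, and that $\bar p$ is saturated. Both checks are first-order, since the sets $Z_{i,\tau}$ can be read from the table. Such a choice exists by Lemma~\ref{lem:sep} and the definition of $t$. We show how to obtain $\tp_{j+1}(\bar x)$ from any such choice.

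Let $\bar p^{\,i}$ be the subtuple of $\bar p$ of the entries at distance at most $r$ from $p_i$. Then
\[
 |\bar c\bar p^{\,i}|\le s+L/2+t<L,
\]
so $\tps_{j+1}(\bar p^{\,i})$ is definable by the induction on $L$. Give a node $y\in B_j(\bar p)$ the label $(i,\tps_j(\bar p^{\,i}y))$, where $i$ is least with $y\in B_j(p_i)$. Give each other node $y$ the label $(\infty,\tps_j(y))$. There are boundedly many labels, and the label of a node is definable by the induction on $j$.

Nodes $y,y'$ with the same label satisfy $\tps_j(\bar py)=\tps_j(\bar py')$. For a label $(\infty,\tau)$ this is Lemma~\ref{lem:free}. For a label $(i,\tau)$ it is Lemma~\ref{lem:drop} with $\bar p_0=\bar p^{\,i}$, because $y$ and $y'$ have distance greater than $r-2^j\ge4^j$ from the other entries of $\bar p$. Hence a label determines $\tp_j(\bar xy)$. The formula finds this type by inspecting any node with the label, using the induction on $j$.

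Whether a label occurs is first-order expressible. It remains to count its occurrences modulo $m$. If $B_j(p_l)$ meets $B_j(p_i)$, then $p_l$ belongs to $\bar p^{\,i}$. By (F1), the type $\tps_j(\bar p^{\,i}y)$ thus determines whether $i$ is least with $y\in B_j(p_i)$. So a label $(i,\tau)$ either does not occur, or it is carried by all $y$ with $\tps_j(\bar p^{\,i}y)=\tau$. In the second case its residue is recorded in $\tps_{j+1}(\bar p^{\,i})$. The residue for $(\infty,\tau)$ is that of $|Z_{j,\tau}|$, which is recorded in $\tp_{j+1}(\bar c)$, minus the residues for the labels $(i,\tau')$ that imply $\tps_j(y)=\tau$. Adding up over the labels gives $\tp_{j+1}(\bar x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
The program stores the type table and the query result, which are definable in \FOMOD. Let $G'$ arise from $G\in\C$ by a change with parameters $a,b$, where $a=b$ for a change of colour. The relations of $G'$ are quantifier-free definable in $G$ from $a$ and $b$. So the $q$-type of a tuple $\bar x$ in $G'$ is determined by the $q$-type of $\bar xab$ in $G$. By Lemma~\ref{lem:table}, the new table and the new result are first-order definable from the old table. This is a definable program.

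For membership in \DynFO{} we also have to initialise the table. On a graph without edges and colours, the table is first-order definable once the number of nodes is known modulo $m$. It can then be set up during the first change. If the query is domain independent, we simulate the domain $V\times[m]$, with the input on $V\times\{1\}$ and all other nodes isolated. The size of this domain is divisible by $m$. We use the program for the closure of $\C$ under adding isolated nodes, which is again monadically dependent.
\end{proof}

The proof also shows that arbitrary \FOMOD{} queries are in \DynFO{} on $\C$ if the residue of $n$ modulo $m$ is built in.

\section{Inexpressibility results for first-order updates}\label{sec:lower}

All lower bounds start from the same observation. By composing update formulas, the query result after a fixed number of changes is first-order definable from the state before these changes, with the changed tuples as parameters.

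\subsection{Definable programs}

We construct a graph in which the common neighbourhoods of $k$ nodes encode a random hypergraph, while modular counting reveals nothing about fewer than $k$ nodes. Quantifier elimination by extension properties and subgraph counts is familiar from the work of Kolaitis and Kopparty on random graphs \cite{KK13}. Here we prescribe the counts.

\begin{lem}\label{lem:generic}
Let $1\le k\le\ell$ and let $m\ge2$ be even. There are a graph $G$ whose edges all lead from a set $U$ to its complement $W$, and $k$-tuples $\bar p,\bar p'$ of distinct nodes of $U$, with the following properties.
\begin{enumerate}
\item[(1)] The number of nodes with an in-neighbour in $\bar p$ is odd, and the number for $\bar p'$ is even.
\item[(2)] Expand $(G,U)$ by all relations of arity less than $k$ that are defined by \FOMOD{} formulas with at most $\ell$ variables and moduli dividing $m$. In this expansion, $\bar p$ and $\bar p'$ satisfy the same first-order formulas with at most $\ell$ variables.
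\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a set of large size $n$, and let $T=n^{\ell+1}$. Choose a uniformly random $k$-uniform hypergraph $\Hyp$ on $V$. Independently, choose two families $\W_1,\W_2$, each of $T$ independent uniformly random subsets of $V$. We identify subsets with their characteristic vectors. Let $D=O(n^\ell)$ be the number of subsets of $V$ of size at most $\ell$. With probability tending to $1$, the following hold.
\begin{enumerate}
\item[(a)] Take at most $\ell$ members of $\W_1\cup\W_2$ and a set $J\subseteq V$ with $|J|\le\ell$. Prescribe which of these members contain a new element, and with which $(k-1)$-subsets of $J$ it forms a hyperedge. Then some $v\in V\setminus J$ meets the prescription.
\item[(b)] Each non-zero multilinear polynomial over $\mathbb Z_m$ of degree at most $\ell$, in variables $(x_v)_{v\in V}$, is non-zero on at least $T/2^{\ell+1}$ members of $\W_1$, and likewise for $\W_2$.
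\end{enumerate}
For (a), there are polynomially many prescriptions, and each fails with probability at most $(1-2^{-\ell-2^\ell})^{n-\ell}$. For (b), fix the variables outside a maximal monomial in any way. The remaining polynomial is still non-zero, so it takes a non-zero value. Thus the given polynomial is non-zero on at least a $2^{-\ell}$ fraction of all subsets. A Chernoff bound and a union bound over the $m^D$ polynomials prove (b), as $D=o(T)$. Fix a choice that satisfies (a) and (b).

\paragraph{Prescribing the counts.}
For $w\subseteq V$, let $\phi(w)\in\mathbb Z_m^D$ have entry $1$ at the sets $J\subseteq w$ and entry $0$ elsewhere. Identify $f\in\mathbb Z_m^D$ with the polynomial $f(w)=f\cdot\phi(w)$, and let $\omega=e^{2\pi i/m}$. For $g\in\mathbb Z_m^D$, the probability that the vectors $\phi(w)$ sum to $g$ over a uniformly random subfamily of $\W_2$ is
\[
 m^{-D}\sum_{f}\omega^{-f\cdot g}\prod_{w\in\W_2}\frac{1+\omega^{f(w)}}2
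 \;\ge\; m^{-D}\Bigl(1-m^D\cos(\pi/m)^{T/2^{\ell+1}}\Bigr)\;>\;0 .
\]
So every $g$ is such a sum. We can therefore choose a family $W$ with $\W_1\subseteq W\subseteq\W_1\cup\W_2$ such that, for all $J\subseteq V$ with $|J|\le\ell$,
\begin{equation}\label{eq:counts}
 |\{w\in W\mid J\subseteq w\}|\equiv\begin{cases}1&\text{if }J\in\Hyp\\0&\text{otherwise}\end{cases}\pmod m .
\end{equation}

Let $U=V\times[m]$, and let $G$ have an edge from $(v,i)$ to $w\in W$ if $v\in w$. Call two nodes of $U$ \emph{twins} if their first components agree. Let $\mathfrak A^-$ be $(G,U)$ with the twin relation. Let $\mathfrak A$ have in addition the relation that holds for $k$ pairwise non-twin nodes of $U$ if their first components form a hyperedge. Let $\bar p$ represent a hyperedge, and let $\bar p'$ represent a $k$-set that is not a hyperedge. Both exist by (a). Inclusion and exclusion, together with \eqref{eq:counts}, gives (1).

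\paragraph{Eliminating quantifiers.}
Let $\bar a$ have fewer than $\ell$ entries, and fix an atomic type for $\bar az$ in $\mathfrak A$. We claim that the atomic type of $\bar a$ determines whether some $z$ realises it, and the number of such $z$ modulo $m$. There are four cases.
\begin{itemize}
\item If $z$ is an entry of $\bar a$, the claim is clear.
\item If $z$ is a twin of an entry, but not an entry, then the type of $\bar az$ is determined by that of $\bar a$. The number of such $z$ is $m$ minus the number of distinct entries in that twin class.
\item If $z\in U$ is not a twin of any entry, then the type amounts to a prescription as in (a). The number of realisations is a positive multiple of $m$.
\item If $z\in W$ is not an entry, then the type prescribes $z\cap J$, where $J$ is the set of first components of the entries in $U$. By (b), more than $\ell$ members of $W$ meet the prescription. Their number modulo $m$ follows from \eqref{eq:counts} by inclusion and exclusion, and we subtract the entries of $\bar a$ among them.
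\end{itemize}
By induction, each \FOMOD{} formula as in (2) is equivalent in $\mathfrak A$ to a quantifier-free formula with the same free variables. If there are fewer than $k$ of these, all hyperedge atoms are false. So the relations added in (2) are quantifier-free definable in $\mathfrak A^-$.

The same four cases, without hyperedges and residues, eliminate the quantifiers of first-order formulas with at most $\ell$ variables in $\mathfrak A^-$. As $\bar p$ and $\bar p'$ have the same atomic type in $\mathfrak A^-$, this proves (2).
\end{proof}

\begin{restate}{Theorem~\ref{thm:def}}\stDef\end{restate}

\begin{proof}
For the upper bound, store for each $k$-tuple the parity of the number of nodes that have an in-neighbour in it. This relation is definable in \FOMOD. A changed edge alters the contribution of one node only, and the query result is first-order definable from the relation.

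Suppose that a definable program of arity less than $k$ maintains $\PE^k$ or \PE. Let $\psi(x_1,\dots,x_k)$ be the first-order formula that gives the result after colouring $x_1,\dots,x_k$. Let $\ell\ge k$ bound the number of variables in $\psi$ and in the formulas that define the auxiliary relations. Let $m$ be an even common multiple of the moduli. Start the program on the uncoloured graph of Lemma~\ref{lem:generic}. By (2), it gives the same answer after colouring $\bar p$ as after colouring $\bar p'$. This contradicts (1).
\end{proof}

\begin{restate}{Corollary~\ref{cor:dich}}\stDich\end{restate}

\begin{proof}
The ``if'' directions follow from Theorems~\ref{thm:vc} and~\ref{thm:meta}. For the converses we repeat the previous proof, which changes only colours. Let $G$ be the graph of Lemma~\ref{lem:generic}, with parameters that are large enough for the assumed program.

(a) A class of unbounded VC-dimension that is closed under induced subgraphs contains all bipartite graphs, all co-bipartite graphs, or all split graphs \cite{BLL15}. So $\C$ contains a graph obtained from $G$ by forgetting directions and possibly turning $U$, $W$ or both into cliques. This graph is quantifier-free definable in $(G,U)$. For $k\ge2$, colouring $\bar p$ covers the same nodes of $U$ as colouring $\bar p'$. So the two correct answers still differ, while those of the program agree.

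(b) If $\C$ is closed under subgraphs and not nowhere dense, then for some $r\ge1$ it contains the $r$-subdivision of every graph. Consider the \FOMOD{} query that asks whether an odd number of nodes have distance exactly $r+1$ from some red node. On the subdivision of $G$, it takes different values after colouring $\bar p$ and after colouring $\bar p'$. A node of the subdivision is represented by a pair of nodes of $G$ and an index in $\{0,\dots,r\}$. Under this representation, \FO{} and \FOMOD{} formulas translate into formulas of the same logic over $G$, and an auxiliary relation of arity $a$ becomes finitely many relations of arity $2a$. So Lemma~\ref{lem:generic} with $k=2a+1$ excludes definable programs of arity $a$.
\end{proof}

\subsection{Programs with arbitrary auxiliary relations}

Dong and Su \cite{DS98} view the auxiliary relations as help bits for a circuit and apply a lower bound of Cai \cite{Cai90}. We follow this approach, but need a bound for polynomially many blocks of only polylogarithmic length. It follows from the method of Razborov \cite{Raz87} and Smolensky \cite{Smo87}. Circuits have negation gates and unbounded fan-in and- and or-gates. Razborov's lemma states that, for a circuit of depth $e$ and size $S$, any input distribution and any $\varepsilon>0$, some polynomial over $\mathbb F_3$ of degree $O(\log(S/\varepsilon))^e$ agrees with the circuit with probability at least $1-\varepsilon$.

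\begin{lem}\label{lem:help}
For every $e$ there is $c$ such that the following holds for all large $n$ and all $B\ge\log^cn$. Consider inputs that consist of $M\le n^e$ blocks of $B$ bits. Suppose that $\{0,1\}^{MB}$ is partitioned into at most $2^a$ parts such that, on each part, the parity of each block is computed by some circuit of depth $e$ and size $n^e$. Then $a\ge M/3-1$.
\end{lem}

\begin{proof}
Let $X$ be a largest part, so $|X|\ge2^{MB-a}$. Apply Razborov's lemma to its $M$ circuits, with the uniform distribution on $X$ and $\varepsilon=1/(2M)$. Pass to variables with values $\pm1$ in $\mathbb F_3$. We obtain a set $X'\subseteq X$ with $|X'|\ge|X|/2$ and polynomials $P_1,\dots,P_M$ of degree at most $\Delta=O(\log n)^e$, such that $P_i$ agrees on $X'$ with the product of the variables of the $i$-th block $I_i$. Choose $c$ such that $B\ge(2\Delta+4)^2$.

The multilinear monomials $x^S$ span the space of all functions from $X'$ to $\mathbb F_3$. On $X'$ we have $x^S=P_i\cdot x^{S\triangle I_i}$. If $|S\cap I_i|>(B+\Delta)/2$, then the right-hand side has degree at most $\Delta+|S|+B-2|S\cap I_i|<|S|$. By induction on the degree, the space is already spanned by the monomials with $|S\cap I_i|\le(B+\Delta)/2$ for all $i$. In one block, the number of such subsets is at most
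\[
 2^{B-1}+(\Delta/2+1)\,2^B/\sqrt B\le\tfrac34\,2^B .
\]
Comparing dimensions gives $2^{MB-a-1}\le|X'|\le(3/4)^M2^{MB}$, and the claim follows.
\end{proof}

We apply the lemma as follows. Each string $x$ is encoded as an input structure, in which every possible tuple is present, absent, or given by one bit of $x$. This structure is built by a fixed procedure, and the strings are partitioned according to the resulting auxiliary relations. On each part, the auxiliary and built-in relations are constant. The query result after a fixed number of further changes is then computed from $x$ by a circuit of constant depth and polynomial size. These bounds depend on the program only, so $B$ can be chosen afterwards.

\begin{restate}{Theorem~\ref{thm:size}}\stSize\end{restate}

\begin{proof}
Let $B=2\log^cn$, with $c$ from Lemma~\ref{lem:help}. Let $g=\lfloor n/(4B)\rfloor$ and $d'=\min\{d(n)-1,\lfloor n/4\rfloor\}$. Take disjoint sets $W_1,\dots,W_g$ of $B$ nodes each, and further nodes $z_1,\dots,z_g$ and $v_1,\dots,v_{d'}$. The node $z_j$ has edges to all of $W_j$. The edges from $v_i$ to $W_j$ encode the block $(i,j)$ of the string $x$. No node is red, all in-degrees are at most $d(n)$, and there are $M=gd'=\Omega(n\,d(n)/B)$ blocks.

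Colour $v_i$ and then $z_j$. The second change increases the number of covered nodes by $B$ minus the number of ones in block $(i,j)$. As $B$ is even, the exclusive or of the two query results is the parity of this block. By Lemma~\ref{lem:help}, the program uses at least $M/3-1$ auxiliary bits.
\end{proof}

\begin{restate}{Theorem~\ref{thm:arity}}\stArity\end{restate}

\begin{proof}
Let $T$ be the input relation, and call $a$ \emph{marked} if $(a,\dots,a)\in T$. Let $D$ be the set of tuples $(a_1,\dots,a_k)$ for which an odd number of elements $y$ satisfy
\[
 T(a_1,\dots,a_{k-1},y)\wedge T(a_k,\dots,a_k,y).
\]
The query asks whether $D$ contains a tuple of pairwise distinct marked elements. A change of $T$ affects this condition only for the one $y$ that is the last entry of the changed tuple. So $D$ can be maintained, and the query is in $k$-ary \DynFO.

For the lower bound, let $B=\log^cn$, with $c$ from Lemma~\ref{lem:help}. Take disjoint sets $V_1,\dots,V_{k-1}$ of size $\lfloor n/(k+1)\rfloor$. For $j\le\lfloor n/((k+1)B)\rfloor$, take further disjoint sets $W_j$ of size $B$ and further elements $z_j$. Put $(z_j,\dots,z_j,y)$ into $T$ for all $y\in W_j$. For $\bar a\in V_1\times\dots\times V_{k-1}$, the tuples $(\bar a,y)$ with $y\in W_j$ encode the block $(\bar a,j)$ of $x$. No element is marked, and there are $M=\Omega(n^k/B)$ blocks.

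Now mark the entries of $\bar a$ and $z_j$, using $k$ insertions. The tuple $(\bar a,z_j)$ is in $D$ if and only if block $(\bar a,j)$ has odd parity. For $k\ge3$, no other ordering of the marked elements is in $D$, and for $k=2$ the relation $D$ is symmetric. So the query result is the parity of the block. By Lemma~\ref{lem:help}, $\Omega(n^k/B)$ auxiliary bits are needed. Relations of arity $k-1$ provide only $O(n^{k-1})$.
\end{proof}

\section{Conclusion}\label{sec:concl}

First-order update rules maintain \PE{} for polylogarithmic in-degree and for bounded VC-dimension, and they maintain all of \FOMOD{} on monadically dependent classes. For definable programs, the boundary is now known exactly for \PE{} on classes closed under induced subgraphs, and for \FOMOD{} on classes closed under subgraphs.

The two questions of \cite{VZ21} remain open for unrestricted programs. By Theorem~\ref{thm:def}, a program for \PE{} would have to use information that \FOMOD{} cannot define from the graph, such as an order of the nodes. Theorem~\ref{thm:size} falls short of excluding binary auxiliary relations by a polylogarithmic factor.

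\begin{openq}
Is \PE{} outside binary \DynFO? Is $\PE_{\deg\le d(n)}$ in \DynFO{} for some $d(n)$ that grows faster than every power of $\log n$?
\end{openq}

\begin{openq}
Let $\C$ be closed under induced subgraphs, and suppose that all \FOMOD{} queries have definable programs on $\C$. Must $\C$ be monadically dependent?
\end{openq}

\begin{thebibliography}{BGLS26}
\small
\bibitem[BBE+25]{BBE25} \'E. Bonnet, S. Braunfeld, I. Eleftheriadis, C. Geniet, N. M\"ahlmann, M. Pilipczuk, W. Przybyszewski, S. Toru\'nczyk. Separability properties of monadically dependent graph classes. ICALP 2025. arXiv:2505.11144.
\bibitem[BDG+22]{BDG22} \'E. Bonnet, J. Dreier, J. Gajarsk\'y, S. Kreutzer, N. M\"ahlmann, P. Simon, S. Toru\'nczyk. Model checking on interpretations of classes of bounded local cliquewidth. LICS 2022.
\bibitem[BGLS26]{BGLS26} S. van Bergerem, M. Grohe, C. Lenz, N. Schweikardt. A rank-preserving Gaifman normal form for first-order logic on weighted structures. arXiv:2609.37337, 2026.
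\bibitem[BKS17]{BKS17} C. Berkholz, J. Keppeler, N. Schweikardt. Answering FO+MOD queries under updates on bounded degree databases. ICDT 2017. arXiv:1702.08764.
\bibitem[BLL+15]{BLL15} N. Bousquet, A. Lagoutte, Z. Li, A. Parreau, S. Thomass\'e. Identifying codes in hereditary classes of graphs and VC-dimension. \emph{SIAM J. Discrete Math.} 29(4), 2015.
\bibitem[Cai90]{Cai90} J. Cai. Lower bounds for constant-depth circuits in the presence of help bits. \emph{Inf. Process. Lett.} 36(2), 1990.
\bibitem[DKM+24]{DKM24} S. Datta, A. Khan, A. Mukherjee, F. Tschirbs, N. Vortmeier, T. Zeume. Query maintenance under batch changes with small-depth circuits. MFCS 2024. arXiv:2407.20031.
\bibitem[DKT+26]{DKT26} S. Datta, A. Khan, F. Tschirbs, N. Vortmeier, T. Zeume. Dynamic planar graph isomorphism is in DynFO. arXiv:2604.22365, 2026.
\bibitem[DLM07]{DLM07} A. Durand, C. Lautemann, M. More. A simple proof of the polylog counting ability of first-order logic. \emph{SIGACT News} 38(4), 2007.
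\bibitem[DMS+19]{DMS19} S. Datta, A. Mukherjee, T. Schwentick, N. Vortmeier, T. Zeume. A strategy for dynamic programs: start over and muddle through. \emph{Log. Methods Comput. Sci.} 15(2), 2019.
\bibitem[DMT26]{DMT26} J. Dreier, N. M\"ahlmann, S. Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
\bibitem[DS98]{DS98} G. Dong, J. Su. Arity bounds in first-order incremental evaluation and definition of polynomial time database queries. \emph{J. Comput. Syst. Sci.} 57(3), 1998.
\bibitem[DT26]{DT26} J. Dreier, S. Toru\'nczyk. A rank-preserving locality theorem. arXiv:2606.23180, 2026.
\bibitem[DZ00]{DZ00} G. Dong, L. Zhang. Separating auxiliary arity hierarchy of first-order incremental evaluation systems using $(3k+1)$-ary input relations. \emph{Int. J. Found. Comput. Sci.} 11(4), 2000.
\bibitem[GKS17]{GKS17} M. Grohe, S. Kreutzer, S. Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM} 64(3), 2017.
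\bibitem[GS12]{GS12} E. Gr\"adel, S. Siebertz. Dynamic definability. ICDT 2012.
\bibitem[GS26]{GS26} M. Grohe, N. Schweikardt. A rank-preserving Gaifman normal form. arXiv:2606.11993, 2026.
\bibitem[Imm99]{Imm99} N. Immerman. \emph{Descriptive Complexity}. Springer, 1999.
\bibitem[KK13]{KK13} P. Kolaitis, S. Kopparty. Random graphs and the parity quantifier. \emph{J. ACM} 60(5), 2013.
\bibitem[PI97]{PI97} S. Patnaik, N. Immerman. Dyn-FO: a parallel, dynamic complexity class. \emph{J. Comput. Syst. Sci.} 55(2), 1997.
\bibitem[Raz87]{Raz87} A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41(4), 1987.
\bibitem[Smo87]{Smo87} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. STOC 1987.
\bibitem[Smo97]{Smo97} R. Smolensky. Well-known bound for the VC-dimension made easy. \emph{Comput. Complexity} 6(4), 1997.
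\bibitem[Tor23]{Tor23} S. Toru\'nczyk. Flip-width: cops and robber on dense graphs. FOCS 2023.
\bibitem[VZ21]{VZ21} N. Vortmeier, T. Zeume. Dynamic complexity of parity exists queries. \emph{Log. Methods Comput. Sci.} 17(4), 2021. arXiv:1910.06004.
\end{thebibliography}

\end{document}
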